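\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\def\Tr{{\rm Tr}\,}
\def\tr{{\rm tr}\,}
\def\ad{{\rm ad}\,}
\def\Id{{\rm Id}}
\def\Md{\mathcal M}
\def\Dd{\mathcal D}
\def\bn{\mathbf n}
\begin{document}

\title{The dual flat connections of monotone metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
{\small We study dual pairs of flat connections for monotone metrics on
positive definite $n\times n$ matrices, with no assumption on how the
connections arise. For $n\ge3$, only the Wigner-Yanase-Dyson metrics have such
pairs, even locally. Each of them, except the Euclidean Wigner-Yanase metric,
has exactly two: the $\pm\alpha$-connections and a twisted pair. For $n=2$ we
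determine all monotone metrics with a global pair, and the class is larger.
For every $n\ge2$, a flat connection induced, together with a monotone metric,
by a jointly convex contrast functional is an $\alpha$-connection.}

\section{Introduction.}

On the cone of positive vectors, the Fisher metric comes with a family of flat
$\alpha$-connections, and the members with opposite parameters are dual
\cite{amana}. On the cone $\Md$ of positive definite $n\times n$ matrices there
are many monotone metrics \cite{petz}. One would like to know which of them
have a dual pair of flat connections, and what the pairs are. The standard
example is the Wigner-Yanase-Dyson (WYD) metric $\lambda_\alpha$,
$|\alpha|\le3$, with the connections $\nabla^{(\pm\alpha)}$.

Earlier uniqueness theorems for this example take the connections from a
prescribed family. Hasegawa and Petz \cite{hape} and Gibilisco and Isola
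\cite{gi} treated metrics paired by two functions of $\rho$. Grasselli and
Streater \cite{gs} and Grasselli \cite{gr} showed that duality of
$\nabla^{(\pm\alpha)}$ determines the metric. Jen\v cov\'a \cite{jen} used
contrast functionals, that is, smooth functions $H(\rho,\sigma)\ge0$ vanishing
exactly for $\rho=\sigma$. Following Eguchi \cite{eg}, such a functional
defines a metric and a connection by
\begin{align*}
\lambda(X,Y)&=-\partial_s\partial_tH(\rho+sX,\rho+tY)|_0,\\
\lambda(\nabla^H_XY,Z)&=-\partial_s\partial_t\partial_uH(\rho+sX+tY,\rho+uZ)|_0.
\end{align*}
She proved \cite[Theorem 8.1]{jen} that if $H$ is a relative $g$-entropy with
$g$ operator convex, then $\nabla^H$ is flat only when it is an
$\alpha$-connection. She also pointed out that these entropies do not exhaust
the homogeneous, jointly convex and monotone functionals (see \cite{leru}).
The sandwiched R\'enyi family was examined in \cite{tf}. In the other direction,
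Fujiwara \cite{fu} found local dual flat pairs for every monotone metric on
the states of a two-level system.

Here we allow arbitrary connections. In Section \ref{s:twist} we construct a
second pair $\tilde\nabla^{(\pm\alpha)}$ for $\lambda_\alpha$. It comes from a
contrast functional which is homogeneous and monotone, but not jointly convex.
In Section \ref{s:pont} we use the obstruction of Amari and Armstrong \cite{aa}
to reduce the case $n\ge3$ to the WYD metrics. In Section \ref{s:flat} we prove
that for $n\ge3$ and $\alpha\neq0$ there is no third pair on any connected
open set (Theorem \ref{t:main}). Section \ref{s:two} gives a necessary and
sufficient condition for the existence of a global pair when $n=2$
(Theorem \ref{t:two}). The last section extends Jen\v cov\'a's theorem to all
jointly convex functionals with a monotone metric, in each fixed dimension
$n\ge2$ (Theorem \ref{t:convex}).

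Thus the $\pm\alpha$-connections are not singled out by flatness and
monotonicity, but they are singled out by flatness and convexity. Our list of
global pairs is complete except for $\lambda_0$ and for the metrics of constant
curvature on two-level states. For these we construct pairs but do not
enumerate them.

\section{Monotone metrics and dual connections.}

Let $n\ge2$, $\tau=\Tr\rho$ and $\Dd=\{\rho\in\Md:\tau=1\}$. Tangent vectors
are hermitian matrices. As in \cite{petz,jen}, a monotone metric is given, in
an eigenbasis of $\rho$ with eigenvalues $x_i$, by
$$
\lambda_\rho(X,Y)=\sum_{i,j}c(x_i,x_j)X_{ji}Y_{ij},\qquad
c(x,y)=\frac1{yF(x/y)},
$$
where $F>0$ is operator monotone, $F(t)=tF(1/t)$ and $F(1)=1$. The function $F$
is analytic, and $F(t)$ and $t/F(t)$ are nondecreasing. We put
$\Delta(x,y)=(x-y)^2c(x,y)$.

Throughout, $p=\frac{1-\alpha}2$ and $q=\frac{1+\alpha}2$. Let
$f_\alpha(x)=x^p/p$ and $f_1=\log$. The metric
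$\lambda_\alpha=\lambda_{-\alpha}$ is defined by
$$
\Delta_\alpha(x,y)=(f_\alpha(x)-f_\alpha(y))(f_{-\alpha}(x)-f_{-\alpha}(y)),
$$
and it is monotone for $|\alpha|\le3$ \cite{hape}. The flat connection
$\nabla^{(\alpha)}$ has the affine chart $\rho\mapsto f_\alpha(\rho)$, and its
dual for $\lambda_\alpha$ is $\nabla^{(-\alpha)}$.

Let $\bar\nabla$ be the metric connection of a metric $g$, let $R$ be its
curvature, and put $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$. Dual pairs of torsion-free
connections have the form $\bar\nabla\pm A$, where $A(X,Y,Z)=g(A_XY,Z)$ is a
symmetric cubic form. We say that $A$ has curvature $\kappa\in\mathbb R$ if the
curvature of $\bar\nabla+A$ is $\kappa X\wedge Y$. Separating the skew and the
symmetric part, we see that this is equivalent to
\begin{gather}
R(X,Y)+[A_X,A_Y]=\kappa\,X\wedge Y,\tag{G}\\
\bar\nabla A\ \text{ is totally symmetric.}\tag{C}
\end{gather}
Dual flat pairs correspond to $\kappa=0$. By the symmetry of $A$, the cyclic sum
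of $[X\wedge Y,A_Z]$ vanishes. So (G) and the Jacobi identity give the linear
condition
\begin{equation}\label{bianchi}
[R(X,Y),A_Z]+[R(Y,Z),A_X]+[R(Z,X),A_Y]=0.
\end{equation}

\begin{example}
Let $A^{(\alpha)}=\frac12(\nabla^{(\alpha)}-\nabla^{(-\alpha)})$, and let $E$ be
the vector field $E(\rho)=\rho$. For constant fields,
$\nabla^{(\alpha)}_XY=(Df_\alpha)^{-1}D^2f_\alpha(X,Y)$. Also
$D^2f_\alpha(\rho,Y)=(p-1)Df_\alpha(Y)$ by homogeneity. It follows that
\begin{equation}\label{Aalpha}
A^{(\alpha)}_E=-\frac\alpha2\Id,\qquad
A^{(\alpha)}_XY=-\frac\alpha4(XY+YX)\quad\text{at }\rho=I,
\end{equation}
and, if $\rho$ and $X$ are diagonal,
\begin{equation}\label{Adiag}
A^{(\alpha)}(X,X,X)=-\frac\alpha2\sum_iX_{ii}^3/x_i^2 .
\end{equation}
\end{example}

\section{The twisted $\alpha$-connections.}\label{s:twist}

Let $g=d\theta^2+h(\theta)^2g_N$ be a warped product and let $\ell=h'/h$. Put
$e_0=\partial_\theta$, and let $e_i$, $i\ge1$, be an orthonormal frame of $g_N$
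divided by $h$. The components
$$
a=A(e_0,e_0,e_0),\quad v_i=A(e_0,e_0,e_i),\quad b_{ij}=A(e_0,e_i,e_j),\quad
w_{ijk}=A(e_i,e_j,e_k)
$$
are tensors on $N$ depending on $\theta$. Let $\hat\nabla$ be the metric
connection of $N$. We have $\bar\nabla_{e_0}e_i=0$ and
$\bar\nabla_{e_i}e_0=\ell e_i$, so the components of (C) involving $e_0$ read
\begin{equation}\label{radial}
\begin{gathered}
(h^3v_i)'=h^2\hat\nabla_ia,\qquad
(h^2b_{ij})'=h\hat\nabla_iv_j+hh'a\,\delta_{ij},\\
(hw_{ijk})'=\hat\nabla_ib_{jk}+h'(\delta_{ij}v_k+\delta_{ik}v_j).
\end{gathered}
\end{equation}

\begin{lemma}\label{l:warp}
Suppose that $a=a(\theta)$, $v=0$, $b_{ij}=b(\theta)\delta_{ij}$, and that $A$
restricts to $h^2A^N$ on the fibres, where $A^N$ is a cubic form on $N$. If
$A^N$ has curvature $\kappa'$ and
\begin{equation}\label{W}
b^2=\kappa+\frac{h'^2-\kappa'}{h^2},\qquad ab=b^2+\kappa+\frac{h''}h,\qquad
b'=\ell(a-2b),
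\end{equation}
then $A$ has curvature $\kappa$. For $\dim N\ge2$ the converse holds, with some
constant $\kappa'$. Given the first equation in \eqref{W}, the second implies
the third where $b\ne0$, and the third implies the second where $\ell\neq0$.
\end{lemma}

\begin{proof}
For $X,Y$ tangent to $N$ we have $A_XY=A^N_XY+b\,g(X,Y)e_0$. With the usual
curvature formulas for a warped product, this gives
\begin{align*}
R(X,Y)+[A_X,A_Y]&=R^N(X,Y)+[A^N_X,A^N_Y]+(b^2-\ell^2)X\wedge Y,\\
R(X,e_0)+[A_X,A_{e_0}]&=(ab-b^2-h''/h)X\wedge e_0 .
\end{align*}
So (G) amounts to (G) for $A^N$ and the first two equations. The system
\eqref{radial} reduces to the third equation, and the remaining components of
(C) are (C) for $A^N$. Finally, the derivative of the first equation is
$bb'=\ell(h''/h+\kappa-b^2)$.
\end{proof}

Every monotone metric is a cone,
$\lambda=d\tau^2/\tau+\tau\lambda|_{\Dd}$. Hence $\lambda(E,\cdot)=d\tau$,
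$\bar\nabla E=\frac12\Id$, $R(E,X)=0$ and $R(X,Y)E=0$. Let $B$ be the cubic form
with $B_E=\Id$ that vanishes on triples of traceless matrices:
$$
B(X,X,X)=3\tau^{-1}\lambda(X,X)\Tr X-2\tau^{-2}(\Tr X)^3 .
$$
We extend a cubic form $S$ on $\Dd$ to $\Md$ by pulling it back along
$\rho\mapsto\rho/\tau$ and multiplying by $\tau$. Lemma \ref{l:warp}, with
$\theta=2\sqrt\tau$, $h=\sqrt\tau$ and $a=b=k/\sqrt\tau$, gives the following.

\begin{coro}\label{c:cone}
Let $k$ be a constant. Then $S+kB$ has curvature $0$ on $\Md$ if and only if
$S$ has curvature $\frac14-k^2$ on $\Dd$.
\end{coro}

Such cone constructions are familiar in affine differential geometry. For dually
flat fibres, which is the case $k=\pm\frac12$, see Fujitani \cite{fuj}. What
matters here is that the sign of $k$ is free. By \eqref{Aalpha} and scale
invariance, $A^{(\alpha)}=S^{(\alpha)}-\frac\alpha2B$ for a form
$S^{(\alpha)}=-S^{(-\alpha)}$ on $\Dd$. We define the twisted
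$\alpha$-connection by
$$
\tilde\nabla^{(\alpha)}=\bar\nabla+S^{(\alpha)}+\frac\alpha2B
=\nabla^{(\alpha)}+\alpha B .
$$
By Corollary \ref{c:cone}, $\tilde\nabla^{(\pm\alpha)}$ is a dual flat pair for
$\lambda_\alpha$.

\begin{remark}\label{r:twist}
Let $H_\alpha(\rho,\sigma)=\frac1{pq}\Tr(p\rho+q\sigma-\rho^p\sigma^q)$, with
the limit taken for $\alpha=\pm1$. It induces $\nabla^{(\alpha)}$, and it is
jointly convex and monotone for $|\alpha|\le3$ (see \cite{jen}). With
$t=\Tr\rho$ and $s=\Tr\sigma$, put
$$
\tilde H_\alpha(\rho,\sigma)=H_{-\alpha}(t,s)+t^qs^pH_\alpha(\rho/t,\sigma/s).
$$
This is a homogeneous contrast functional, and it decreases under trace
preserving completely positive maps.

It induces $\lambda_\alpha$ and $\tilde\nabla^{(\alpha)}$. Indeed, for
$\alpha\ne\pm1$ the only term containing both arguments is
$-\frac1{pq}\Tr\Phi(\rho)\Psi(\sigma)$, where $\Phi=\tau^\alpha\rho^p$ and
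$\Psi=\tau^{-\alpha}\rho^q$. From $\Tr\rho^qd(\rho^p)=p\,d\tau$ and its
counterpart we get $\Tr d\Phi\,d\Psi=pq\lambda_\alpha$. The map $\Phi$ is an
affine chart, homogeneous of degree $q$, so $A_E=\frac\alpha2\Id$. On traceless
vectors $A=A^{(\alpha)}$, because $\tilde H_\alpha=H_\alpha$ when $t=s$. The
cases $\alpha=\pm1$ follow by continuity.
\end{remark}

\section{The Pontryagin form.}\label{s:pont}

In this section $n\ge3$, all tensors are extended complex multilinearly, and
$e_{ij}$ are the matrix units. Square brackets after a function denote divided
differences, with a semicolon separating the two variables. For diagonal $\rho$
and constant fields we have \cite[Proposition 7.1]{jen} (see also \cite{ditt})
\begin{gather*}
(\bar\nabla_XY)_{ij}=\sum_k\gamma(x_i,x_j|x_k)(X_{ik}Y_{kj}+Y_{ik}X_{kj}),\\
\gamma(x,y|z)=\frac{c[x,z;y]+c[y,z;x]-c[x,y;z]}{2c(x,y)}.
\end{gather*}
Consider the analytic function
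$$
N_z(x,y)=-\frac12\Delta[z,x;z,y]
=\frac{\Delta(x,z)+\Delta(y,z)-\Delta(x,y)}{2(x-z)(y-z)} .
$$
Collecting the coefficients of $c(x,z)$, $c(y,z)$ and $c(x,y)$, we find
\begin{equation}\label{gammaN}
1+(y-x)\gamma(x,z|y)=N_z(x,y)/c(x,z).
\end{equation}
Put $G^l_{ij}=N_{x_l}(x_i,x_j)/\sqrt{c(x_i,x_l)c(x_j,x_l)}$. Then $G^l$ is
symmetric and $G^l_{ii}=1$.

\begin{lemma}\label{l:pont}
If {\rm (G)} with $\kappa=0$ has a complex solution at $\rho$, then
\begin{equation}\label{gram}
\sum_{l=1}^n\det(G^l_{ij})_{i,j\le3}=0.
\end{equation}
\end{lemma}

\begin{proof}
Pull back the tangent bundle by $U\mapsto U\rho U^*$ and trivialize it by
conjugation. The connection becomes left invariant on the unitary group. Its
connection form and curvature are
$$
\Lambda_\xi X=[\xi,X]+\bar\nabla_{[\xi,\rho]}X,\qquad
\Omega(\xi,\eta)=[\Lambda_\xi,\Lambda_\eta]-\Lambda_{[\xi,\eta]}
=R([\xi,\rho],[\eta,\rho]).
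$$
For diagonal $\xi$ we have $\Lambda_\xi=\ad\xi$. Write
$\Lambda_{ij}=\Lambda_{e_{ij}}$ for $i\ne j$ and
$\hat e_{kl}=e_{kl}/\sqrt{c(x_k,x_l)}$. By \eqref{gammaN},
$$
\Lambda_{ij}\hat e_{kl}=\delta_{jk}G^l_{ij}\hat e_{il}
-\delta_{li}G^k_{ij}\hat e_{kj}.
$$
Put $\Sigma_{ij}=\sum_l(G^l_{ij})^2$ and
$\Pi=\sum_lG^l_{12}G^l_{23}G^l_{31}$. A product of two or three operators
$\Lambda_{ij}$ contributes to a trace only if all factors act on the row index
or all act on the column index. So for $\{i,j,k\}=\{1,2,3\}$,
$$
\tr\Lambda_{ij}\Lambda_{ji}=2\Sigma_{ij},\qquad
\tr\Lambda_{ij}[\Lambda_{jk},\Lambda_{ki}]=2\Pi .
$$
Moreover $[\ad\xi,\Lambda_{ij}]=(\xi_{ii}-\xi_{jj})\Lambda_{ij}$ for diagonal
$\xi$, and $\tr\,\ad(e_{11}-e_{22})\,\ad(e_{11}-e_{33})=2n$.

For any four operators, the Jacobi identity gives
\begin{equation}\label{four}
\tr\big([T_1,T_2][T_3,T_4]-[T_1,T_3][T_2,T_4]+[T_1,T_4][T_2,T_3]\big)=0.
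\end{equation}
As in \cite{aa}, (G) therefore implies that
\begin{multline*}
\tr\big(\Omega(e_{12},e_{21})\Omega(e_{13},e_{31})
-\Omega(e_{12},e_{13})\Omega(e_{21},e_{31})\\
+\Omega(e_{12},e_{31})\Omega(e_{21},e_{13})\big)=0 .
\end{multline*}
Expand this in $\Lambda$. The quartic terms cancel by \eqref{four}. The other
terms of the three products are $2n-2\Sigma_{12}-2\Sigma_{13}$, $0$ and
$4\Pi-2\Sigma_{23}$. Their sum is twice the left side of \eqref{gram}.
\end{proof}

\begin{prop}\label{p:metric}
Let $n\ge3$. If {\rm (G)} with $\kappa=0$ has a complex solution at each point of
a nonempty open set, then $\lambda=\lambda_\alpha$ for some $\alpha\in[0,3]$.
\end{prop}

\begin{proof}
By analyticity, \eqref{gram} holds for all $x_1,\dots,x_n>0$. Write
$\Delta(x,y)=\sqrt{xy}\,\phi(\log\frac xy)$. Then $\phi$ is even and
$\phi(t)=t^2+O(t^4)$. The kernel $\Delta_\alpha$ corresponds to
$$
\phi_\alpha(t)=\frac8{1-\alpha^2}\Big(\cosh\frac t2-\cosh\frac{\alpha t}2\Big)
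=t^2+\frac{1+\alpha^2}{48}t^4+\cdots .
$$
Choose $\alpha$, real or purely imaginary, so that the coefficients of $t^4$
agree. Suppose that $\phi\ne\phi_\alpha$. Then the lowest order term of
$\Delta-\Delta_\alpha$ at $(1,1)$ is $\delta(x-y)^{2m}$, with $\delta\neq0$ and
$m\ge3$.

Let $x_i=1+\epsilon y_i$, with the $y_i$ fixed and distinct, and fix $l$. By row
and column operations, the $l$-th term of \eqref{gram} is a positive multiple of
$\det M$, where
$$
M_{ij}=-\tfrac12\Delta[x_l,x_1,\dots,x_i;x_l,x_1,\dots,x_j],\qquad 1\le i,j\le3.
$$
Split $M=M^0+M'$ according to $\Delta=\Delta_\alpha+(\Delta-\Delta_\alpha)$.
With $\xi^\pm_i=f_{\pm\alpha}[x_l,x_1,\dots,x_i]$ we have
$$
M^0_{ij}=\tfrac12(\xi^+_i\xi^-_j+\xi^-_i\xi^+_j),\qquad
M'_{ij}=\delta\epsilon^{2m-i-j}(\beta_{ij}+O(\epsilon)).
$$
Here $\beta_{ij}=\beta_{ji}$ is the corresponding divided difference of
$-\frac12(x-y)^{2m}$ at the nodes $y_k$. By the Hermite-Genocchi formula,
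$\beta_{ii}$ is $(-1)^{i+1}$ times an integral of $(x-y)^{2m-2i}$ against a
positive measure, which is not carried by $x=y$. Hence
$\beta_{22}<0<\beta_{33}$.

Let $\alpha\ne0$. Then $\det M^0=0$, and the leading $2\times2$ minor of $M^0$
is $-\frac14(\xi_1^+\xi_2^--\xi_2^+\xi_1^-)^2$, which tends to $-\alpha^2/16$. So
$$
\det M=-\frac{\alpha^2}{16}\,\delta\beta_{33}\,\epsilon^{2m-6}
+O(\epsilon^{2m-5}).
$$
Let $\alpha=0$. Then $M^0=\xi\xi^T$ with $\xi_1\to1$, and
$$
\det M=\det M'+\xi^T{\rm adj}(M')\xi
=\delta^2(\beta_{22}\beta_{33}-\beta_{23}^2)\epsilon^{4m-10}
+O(\epsilon^{4m-9}).
$$
In both cases, for small $\epsilon>0$, all the terms of \eqref{gram} are nonzero
and have the same sign. This contradiction proves that $\Delta=\Delta_\alpha$.

It remains to restrict $\alpha$. For $\alpha\ne\pm1$,
$$
F(x)=\frac{1-\alpha^2}4\,
\frac{(1-x)^2}{1+x-2\sqrt x\cosh(\frac\alpha2\log x)} .
$$
If $\alpha\neq0$ is imaginary, the hyperbolic cosine equals $-1$ at some $x<1$.
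There $F(x)=F(0+)(1-\sqrt x)^2<F(0+)$, which is impossible. If $\alpha$ is real
and $|\alpha|>3$, then $F(x)=o(x)$ as $x\to0$, whereas $F(x)\ge x$ on $(0,1]$.
\end{proof}

\section{Flat connections for $n\ge3$.}\label{s:flat}

We first solve the linear condition \eqref{bianchi} at the identity matrix.
The middle part of the proof is a form of the known rigidity of the Cartan
three-form.

\begin{lemma}\label{l:kernel}
Let $n\ge3$, $\lambda=\lambda_\alpha$ and $\alpha\ne0$. At $\rho=I$, every
complex cubic form satisfying \eqref{bianchi} is a combination of $\Tr X^3$,
$\Tr X\,\Tr X^2$ and $(\Tr X)^3$.
\end{lemma}

\begin{proof}
At $I$ we have $\lambda(X,Y)=\Tr XY$. By \eqref{Aalpha} and (G),
\begin{equation}\label{RI}
R(X,Y)=-\frac{\alpha^2}{16}\,\ad[X,Y].
\end{equation}
So \eqref{bianchi} says that, for every $W$, the cyclic sum of
$A(Z,[[X,Y],W],W)$ over $X,Y,Z$ vanishes. Define $\nu(W)=[W,A_WW]$, so that
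$\Tr\xi\nu(W)=A([\xi,W],W,W)$. Let $\Theta$ be the derivative of $\nu$ at a point
$W$. It takes traceless values, and
$$
\Tr\xi\,\Theta Z=A([\xi,Z],W,W)+2A(Z,[\xi,W],W).
$$
Put $\xi=[X,Y]$ and sum cyclically. Using the Jacobi identity, we obtain
\begin{equation}\label{cartan}
\Tr[X,Y]\Theta Z+\Tr[Y,Z]\Theta X+\Tr[Z,X]\Theta Y=0.
\end{equation}

Fix an orthonormal basis, and let $d_{ij}=(\Theta e_{ij})_{ij}$ and
$s_{ij}=d_{ij}+d_{ji}$. Let $i,j,k$ be distinct and let $T$ be diagonal. Applied
to $(e_{ij},e_{ji},T)$ and to $(e_{ij},e_{jk},e_{ki})$, the identity
\eqref{cartan} gives
$$
(\Theta T)_{ii}-(\Theta T)_{jj}=-s_{ij}(T_{ii}-T_{jj}),\qquad
d_{ij}+d_{jk}+d_{ki}=0 .
$$
Summing the first equation around the triangle $i,j,k$, with $T$ arbitrary, we
get $s_{ij}=s_{jk}=s_{ki}$. The second equation, used in both orientations,
shows that their sum is zero. Hence all $s_{ij}$ vanish and the diagonal of
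$\Theta T$ is constant. It is then zero, because $\Theta T$ is traceless.

The basis was arbitrary, so $\Tr X\,\Theta X=0$ for all hermitian $X$. Thus the
derivative of $\nu$ is skew at every point. Then $\Tr Z\,D^2\nu(X,Y)$ is
symmetric in $X,Y$ and skew in $Y,Z$, so it vanishes. As $\nu$ is a homogeneous
cubic, $\nu=0$. This means that $A(W,W,W)$ is invariant under conjugation, so it
is a symmetric cubic polynomial in the eigenvalues of $W$.
\end{proof}

\begin{prop}\label{p:gauss}
Let $n\ge3$, $\lambda=\lambda_\alpha$ and $\alpha\ne0$. At each point of a dense
open subset of $\Md$, the only complex solutions of {\rm (G)} with $\kappa=0$
are the four forms $\pm S^{(\alpha)}\pm\frac\alpha2B$. These four forms are
distinct at every point of $\Md$.
\end{prop}

\begin{proof}
Write $S=S^{(\alpha)}$. For traceless diagonal $X$, $S(X,X,X)$ is given by
\eqref{Adiag}. Take $X={\rm diag}(s,t,-s-t,0,\dots,0)$. The coefficient of
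$s^2t$ is nonzero, so $S$ vanishes nowhere. Hence $S$, $B$ and $(d\tau)^3$ are
everywhere linearly independent, which proves the last assertion.

All three forms satisfy \eqref{bianchi}. For $S$ and $B$ this holds because
$S\pm\frac\alpha2B$ satisfy (G). For $(d\tau)^3$ it holds because $R(X,Y)E=0$.
The system \eqref{bianchi} depends analytically on $\rho$, and its solution space
at $I$ has dimension at most three by Lemma \ref{l:kernel}. The same bound
therefore holds on a dense open set. There, any solution of (G) has the form
$$
A=sS+kB+k'(d\tau)^3 .
$$
For traceless $X,Y,Z$ we compute
\begin{gather*}
[A_E,A_X]E=-kk'\tau^2X,\\
[A_X,A_Y]Z=s^2[S_X,S_Y]Z+k^2\tau^{-1}(X\wedge Y)Z .
\end{gather*}
Compare this with the solution $S-\frac\alpha2B$. We get $kk'=0$ and, on
traceless matrices,
\begin{equation}\label{indep}
(s^2-1)[S_X,S_Y]+\tau^{-1}(k^2-\alpha^2/4)\,X\wedge Y=0 .
\end{equation}

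The tensor \eqref{RI} is nonzero, but it vanishes on a linearly independent pair
of traceless diagonal matrices. So on traceless matrices it is not a multiple of
$X\wedge Y$. Consequently the two tensors in \eqref{indep} are linearly
independent at $I$ and, by analyticity, on a dense open set. On the intersection
of the two dense open sets we obtain $s=\pm1$, $k=\pm\alpha/2$ and $k'=0$.
\end{proof}

\begin{theorem}\label{t:main}
Let $n\ge3$ and let $\lambda$ be a monotone metric. Let $\nabla,\nabla^*$ be dual
flat connections on a nonempty connected open subset of $\Md$. Then
$\lambda=\lambda_\alpha$ for some $\alpha\in[0,3]$. If $\alpha\neq0$, then
$\nabla$ is the restriction of exactly one of the four connections
$$
\nabla^{(\alpha)},\quad\nabla^{(-\alpha)},\quad\tilde\nabla^{(\alpha)},\quad
\tilde\nabla^{(-\alpha)} .
$$
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{p:metric}. By Proposition \ref{p:gauss}
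and continuity, $A=\nabla-\bar\nabla$ agrees at each point with exactly one of
the four forms. This partitions a connected set into four relatively closed
subsets, so only one of them is nonempty.
\end{proof}

\begin{remark}
The value $\alpha=0$ has to be excluded from the second assertion. The metric
$\lambda_0$ is Euclidean in the coordinate $Z=2\sqrt\rho$. For every smooth
function $a$, the unitarily invariant form $a(\Tr Z)(d\,\Tr Z)^3$ has
curvature~$0$.
\end{remark}

The proof of Theorem \ref{t:main} used only (G), and $A$ could have been
complex. If a form $S$ on an open subset of $\Dd$ has curvature $\kappa$, then
$S+kB$ solves (G) with zero right side whenever $k^2=\frac14-\kappa$. So we also
obtain the following.

\begin{coro}
Let $n\ge3$, and let $S$ have curvature $\kappa$ for a monotone metric $\lambda$
on a nonempty connected open subset of $\Dd$. Then $\lambda=\lambda_\alpha$ for
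some $\alpha\in[0,3]$. If $\alpha\ne0$, then $\kappa=(1-\alpha^2)/4$ and
$S=\pm S^{(\alpha)}$.
\end{coro}

\section{Flat connections for $n=2$.}\label{s:two}

Write a state as $\frac12(I+\sin\theta\;\bn\cdot\boldsymbol\sigma)$, where
$\bn\in S^2$ and $\boldsymbol\sigma$ is the vector of Pauli matrices. Its
eigenvalues are $x,y=(1\pm\sin\theta)/2$, and
$$
\lambda|_{\Dd}=d\theta^2+h^2d\bn^2,\qquad h=\sin\theta\sqrt{c(x,y)/2}.
$$
The function $h$ is odd and analytic on $(-\frac\pi2,\frac\pi2)$, has $h'(0)=1$,
and determines $F$. We have
$$
\ell=\cot\theta-\frac12\Big(\eta\frac{x'}x+(1-\eta)\frac{y'}y\Big),
$$
where $\eta\in[0,1]$ is the value of $tF'(t)/F(t)$ at $t=x/y$. Hence
\begin{equation}\label{ell}
\tfrac12\cos\theta\le\ell\le\cot\theta+1/\cos\theta,\qquad 0<\theta<\pi/2 .
\end{equation}

The sectional curvatures of the tangential and the radial planes are
$$
K=\frac{1-h'^2}{h^2},\qquad K_r=-\frac{h''}h .
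$$
They satisfy $K'=2\ell(K_r-K)$. If $K$ is constant, then $h''=-Kh$, and $K\le1$
by \eqref{ell}. Lesniewski \cite{les} showed that the constant values which
occur are exactly those in $[0,1]$. The value $\frac14$ gives $\lambda_0$ and the
value $1$ gives the Bures metric.

\begin{lemma}\label{l:hom}
Let $n=2$ and $\lambda\ne\lambda_0$. Every form $A$ of curvature $0$ on $\Md$ is
$S+kB$, where $k$ is constant and $S$ has curvature $\frac14-k^2$ on $\Dd$.
\end{lemma}

\begin{proof}
Since $R(E,X)=0$, the operator $A_E$ commutes with every $A_X$, and hence with
every $R(X,Y)$. As $\lambda\ne\lambda_0$, we have $K_r\ne\frac14$ on a dense set.
There the curvature operators of $\Md$ generate all infinitesimal rotations of
$E^\perp$. So $A_E=k\,\Id+k'\,d\tau\otimes E$ everywhere, with smooth functions
$k,k'$. From $[A_E,A_X]E=0$ we get $kk'=0$.

The tensor
\begin{equation}\label{AE}
(\bar\nabla_XA_E)(Y,Z)=(\bar\nabla_XA)(E,Y,Z)+\tfrac12A(X,Y,Z)
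\end{equation}
is totally symmetric. Let $X,Y\perp E$ be orthonormal. Comparing $(X,Y,Y)$ with
$(Y,X,Y)$ gives $Xk=0$. Comparing $(E,X,X)$ with $(X,X,E)$ gives $Ek=k'\tau/2$.
On the open set where $k'\ne0$ we have $k=0$, and therefore $k'=0$. So that set
is empty, and $k$ is constant.

Now \eqref{AE} vanishes, and (C) gives $\bar\nabla_EA=-\frac12A$. Thus the Lie
derivative of $A$ along $E$ is $A$. So $A-kB$ is the extension of a form on
$\Dd$, and Corollary \ref{c:cone} applies.
\end{proof}

Let $S$ satisfy (C) on all of $\Dd$, and let $a,v,b,w$ be its components as in
\eqref{radial}. They are bounded near $\theta=0$, so we can integrate
\eqref{radial} from the centre. In particular,
\begin{equation}\label{inv}
\text{if }a=a(\theta),\ \text{ then }\ v=0,\quad b_{ij}=b\,\delta_{ij},\quad w=0,
\quad h^2b=\int_0^\theta hh'a\,d\theta .
\end{equation}
In this case $S$ is unitarily invariant and determined by $a$.

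\begin{theorem}\label{t:two}
Let $n=2$. A monotone metric has a dual flat pair on $\Md$ if and only if one of
the following holds:
\begin{enumerate}
\item[(i)] $K$ is constant;
\item[(ii)] $K(0)\le\frac14$ and $K=K(0)-b^2$ for an odd analytic function
$b\not\equiv0$ on $(-\frac\pi2,\frac\pi2)$.
\end{enumerate}
In case {\rm (ii)}, the flat connections with flat dual are exactly
$\bar\nabla\pm S\pm kB$, where $k^2=\frac14-K(0)$ and $S$ is the invariant form
\eqref{inv} with $a=2b+b'/\ell$.
\end{theorem}

\begin{proof}
Suppose that $K$ is not constant, and let $A=S+kB$ be as in Lemma \ref{l:hom}.
Apply \eqref{bianchi} on $\Dd$ to $e_0,e_1,e_2$. We may replace $R(X,Y)$ by
$R(X,Y)-K_rX\wedge Y$, and so we obtain
$$
(K-K_r)\,[e_1\wedge e_2,S_{e_0}]=0 .
$$
Since $K\neq K_r$ on a dense set, $v=0$. Then $\hat\nabla a=0$ by \eqref{radial},
and \eqref{inv} applies. Lemma \ref{l:warp}, with $\kappa'=1$, gives
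$b^2=\frac14-k^2-K$ and $a=2b+b'/\ell$.

Along a diameter, $b$ is smooth, and it is odd by invariance. So
$K(0)=\frac14-k^2$. A smooth square root of a nonzero analytic function is
analytic and unique up to sign. This proves (ii) and shows that $A$ is on the
list.

Conversely, assume (ii) and put $a=2b+b'/\ell$. By Lemma \ref{l:warp}, the form
$$
S=(a-3b)\,d\theta^3+3b\,d\theta\cdot\lambda|_{\Dd}
$$
has curvature $K(0)$ away from the centre. It is smooth at the centre, because
$\theta\,d\theta$ is smooth and the functions $b/\theta$ and $(a-3b)/\theta^3$
are even and analytic. Corollary \ref{c:cone} gives the listed connections.

Finally, let $K$ be constant. If $K\le\frac14$, take $S=0$ in Corollary
\ref{c:cone}. If $\frac14<K\le1$, then $\Dd$ lies in an open hemisphere of the
sphere of curvature $K$. It is enough to show that the open unit hemisphere
$S^m_+$ carries forms of every curvature $\kappa$. We then take $\kappa=0$,
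rescale, and use $k=\frac12$.

For $m=1$ the zero form has every curvature. For $m>1$, $S^m_+$ is the warped
product of $(0,\pi)$ and $S^{m-1}_+$ with $h=\sin\theta$. By induction choose a
form of curvature $\kappa'<\min(0,\kappa)$ on $S^{m-1}_+$. The first equation of
\eqref{W} then defines a smooth function $b>0$, the second defines $a$, and the
third follows.
\end{proof}

\begin{example}
Let $F(t)=\sqrt t$, which is not a WYD function. With $C=\cos\theta$ we have
$h^2=\sin^2\theta/C$ and
$$
K=-\frac12-\tan^2\frac\theta2\;\frac{1+2C+3C^2}{4C^2}.
$$
So (ii) holds, and Theorem \ref{t:main} fails for $n=2$. On the other hand,
$F(t)=\frac38(1+t)+\frac14\sqrt t$ gives $K(0)=\frac58$ and
$K(\frac\pi2-)=\frac{13}{18}$. This metric has no dual flat pair on $\Md$.
\end{example}

\section{Convex contrast functionals.}

Let $H$ be a jointly convex contrast functional on $\Md$ whose metric $\lambda$
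is monotone. Then $\nabla^H=\bar\nabla+A$ with a symmetric cubic form $A$
\cite{eg}. Convexity will be used only through the next lemma.

\begin{lemma}\label{l:affine}
Fix an orthonormal basis and $u\in\mathbb R^n$. Let $\rho={\rm diag}(x_i)$ and
$X={\rm diag}(x_iu_i)$. Then $A_\rho(X,X,X)$ is an affine function of
$x\in(0,\infty)^n$.
\end{lemma}

\begin{proof}
Regard $X$ as a constant field. Differentiating the identity
$\lambda(X,X)=\partial_t^2H(\rho,\rho+tX)|_0$ along $X$, we get
$$
\partial_t^3H(\rho,\rho+tX)|_0=\tfrac32X\lambda(X,X)-A(X,X,X).
$$
Hence
$$
H(\rho,\rho+tX)=\frac{t^2}2\sum_ix_iu_i^2
-\frac{t^3}6\Big(\frac32\sum_ix_iu_i^3+A_\rho(X,X,X)\Big)+O(t^4).
$$
The left side is convex in $x$ and the term of order $t^2$ is linear. Subtract
that term, divide by $|t|^3$, and let $t\to0$ from each side. We find that
$A_\rho(X,X,X)$ is both convex and concave in $x$.
\end{proof}

\begin{lemma}\label{l:wy}
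If $\lambda=\lambda_0$ and $\nabla^H$ is flat, then $A=0$.
\end{lemma}

\begin{proof}
Use the Euclidean coordinate $Z=2\sqrt\rho$, with eigenvalues $z_i$. By (C),
$A=D^3\varphi$ for a function $\varphi$ on the cone. By Lemma \ref{l:affine} and
polarization, on the matrices diagonal in any fixed basis,
\begin{equation}\label{zzz}
z_iz_jz_k\,\partial_i\partial_j\partial_k\varphi\quad
\text{is an affine function of }z_1^2,\dots,z_n^2 .
\end{equation}
Take $i=j=k=1$ and integrate. This gives
$$
\varphi=\mu\log z_1+\psi,\qquad \mu=m_0+\sum_im_iz_i^2,
$$
where the $m_i$ depend smoothly on the basis and $\psi$ has degree at most two in
$z_1$. Let $Z_0={\rm diag}(0,z_2,\dots,z_n)$ with distinct positive $z_i$.
Eigenvalues and eigenprojections are smooth near $Z_0$. So $\mu$ and $\psi$
extend smoothly to a full neighbourhood of $Z_0$ in the hermitian matrices.

Let $P=e_{11}$ and $Y=e_{12}+e_{21}$. At $Z_0+\epsilon P$ we have
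$dz_1=\Tr P(\cdot)$ and $D^2z_1(Y,Y)=-2/(z_2-\epsilon)$. By (G),
\begin{equation}\label{PY}
\lambda(A_PP,A_YY)=\lambda(A_PY,A_PY).
\end{equation}
We compute components in an orthonormal basis containing $P$, and let
$\epsilon\to0$. Suppose that $\mu(Z_0)\neq0$. Then
$A(P,P,P)\sim2\mu/\epsilon^3$ and $A(P,Y,Y)\sim2\mu/(z_2\epsilon^2)$, and all
components other than $A(P,P,P)$ are $O(\epsilon^{-2})$. The left side of
\eqref{PY} is then of order $\epsilon^{-5}$, while the right side is
$O(\epsilon^{-4})$. Hence $\mu(Z_0)=0$ for all such $Z_0$ and all bases, that is,
$\mu=m_1z_1^2$.

Suppose next that $m_1\ne0$. Then $A(P,P,P)\sim2m_1/\epsilon$ and
$A(P,Y,Y)\sim-4m_1z_2^{-1}\log\epsilon$, and all components other than
$A(P,P,P)$ are $O(|\log\epsilon|)$. This again contradicts \eqref{PY}, so
$\mu=0$.

Thus, on diagonal matrices, $\varphi$ has degree at most two in each $z_i$, so it
is a polynomial. The polynomial in \eqref{zzz} has degree at most two and is
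divisible by $z_iz_jz_k$, so it vanishes. Therefore $\varphi$ is quadratic on
every line through $I$. It then equals its second order Taylor polynomial at $I$,
and $A=0$.
\end{proof}

\begin{lemma}\label{l:qubit}
Let $n=2$ and $\lambda\neq\lambda_0$, and let $\nabla^H$ be flat. Write $A=S+kB$
as in Lemma \ref{l:hom}. Then $a=S(e_0,e_0,e_0)=-2k\tan\theta$.
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{l:affine}. Since $A_E=k\,\Id$, the cubic form
$A_\rho(X,X,X)-k\sum x_iu_i^3$ in $u$ is invariant under translation by $(1,1)$.
So it is $(u_1-u_2)^3$ times an affine function of $x$. For $X=\partial_\theta$
we have $u_1-u_2=2/\cos\theta$ and $\sum x_iu_i^3=-2\tan\theta$. Therefore
$$
a=-2k\tan\theta+\frac{\mu_0(\bn)+\mu_1(\bn)\sin\theta}{\cos^3\theta}.
$$
Here $\mu_0=S(\bn,\bn,\bn)$ and $\mu_1=2k+(\bar\nabla_\bn S)(\bn,\bn,\bn)$, both
evaluated at the centre. They are polynomials, odd and even respectively. So it
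is enough to show that $\mu=\mu_0+\mu_1$ vanishes. Put $\kappa=\frac14-k^2$ and
$\epsilon=\frac\pi2-\theta$. Then $a=\mu\epsilon^{-3}+O(\epsilon^{-1})$, and this
expansion may be differentiated in $\bn$.

Suppose first that $K$ is not constant. By Theorem \ref{t:two}, $S$ is invariant
and $\mu$ is constant. If $\mu\ne0$, we may assume $\mu>0$ after changing the sign
of $A$. By \eqref{ell}, $h$ is increasing and $\int hh'a\,d\theta$ diverges at
$\pi/2$. So \eqref{inv} gives $b\to+\infty$, directly if $h$ is bounded and by
l'Hospital's rule otherwise. By \eqref{W} and \eqref{ell},
$b^2\le\kappa+\ell^2=O(\epsilon^{-2})$. Hence for small $\epsilon$,
$$
\ell'=ab-b^2-\kappa-\ell^2\ge\epsilon^{-3}.
$$
After integration this contradicts \eqref{ell}.

Now let $K$ be constant. Then $h$ is analytic and positive at $\pi/2$. The
$(e_1,e_0,e_0,e_1)$ component of (G) on $\Dd$ is
\begin{equation}\label{last}
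ab_{11}+\sum_jv_jw_{11j}-v_1^2-\sum_jb_{1j}^2=\kappa-K .
\end{equation}
If $K<1$, then $\ell_0=\ell(\pi/2)>0$. Integrating \eqref{radial}, we get
$$
v=O(\epsilon^{-2}),\qquad
b_{ij}=\tfrac12\ell_0\mu\epsilon^{-2}\delta_{ij}+O(\epsilon^{-1}),\qquad
w=O(\epsilon^{-1}).
$$
The coefficient of $\epsilon^{-5}$ in \eqref{last} is $\frac12\ell_0\mu^2$, so
$\mu=0$.

If $K=1$, then $h=\cos\epsilon$, and \eqref{radial} gives
$$
\epsilon^2v\to\tfrac12\hat\nabla\mu,\qquad
\epsilon b_{ij}\to\tfrac12\hat\nabla_i\hat\nabla_j\mu+\mu\delta_{ij},\qquad
w=O(|\log\epsilon|).
$$
The coefficient of $\epsilon^{-4}$ in \eqref{last} shows that
$2\mu\ddot\mu+4\mu^2=\dot\mu^2$ along every great circle, where dots denote
derivatives in arc length. Differentiating and using analyticity, we get
$\dddot\mu+4\dot\mu=0$. So $\mu$ is even and $\mu_0=0$, that is, $S$ vanishes at
the centre. Then (G) gives $\kappa=K=1$, which contradicts $\kappa\le\frac14$.
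Thus this case does not occur.
\end{proof}

\begin{theorem}\label{t:convex}
Let $n\ge2$, and let $H$ be a jointly convex contrast functional on $\Md$ whose
metric $\lambda$ is monotone. Then $\nabla^H$ is flat if and only if
$\lambda=\lambda_\alpha$ and $\nabla^H=\nabla^{(\alpha)}$ for some
$\alpha\in[-3,3]$.
\end{theorem}

\begin{proof}
Sufficiency is clear. Let $\nabla^H$ be flat. By Lemma \ref{l:wy} we may assume
that $\lambda\ne\lambda_0$.

Let $n\ge3$. By Theorem \ref{t:main} we only have to exclude
$A=A^{(\alpha)}+\alpha B$ with $\alpha\ne0$. For $u=(1,0,\dots,0)$ we have
$$
A^{(\alpha)}(X,X,X)=-\frac\alpha2x_1,\qquad
B(X,X,X)=\frac{3x_1^2}\tau-\frac{2x_1^3}{\tau^2}.
$$
The first function is affine and the second is not, so Lemma \ref{l:affine}
excludes this form.

Let $n=2$ and put $\alpha=-2k$. By Lemma \ref{l:qubit}, $a=\alpha\tan\theta$. So
\eqref{inv} applies, and \eqref{W} holds with $\kappa=pq$. It follows from
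\eqref{W} that the functions $V_\pm=h\exp(\pm\int_0^\theta b\,d\theta)$ satisfy
$$
V_\pm''=\pm\alpha\tan\theta\;V_\pm'-pq\,V_\pm,\qquad V_\pm(0)=0,\quad
V_\pm'(0)=1 .
$$
By substitution, with $x,y=(1\pm\sin\theta)/2$, the solutions are
$$
V_+=2^{p-1}(f_\alpha(x)-f_\alpha(y)),\qquad
V_-=2^{q-1}(f_{-\alpha}(x)-f_{-\alpha}(y)).
$$
Hence $\Delta=2h^2=2V_+V_-=\Delta_\alpha$, and $|\alpha|\le3$ as at the end of the
proof of Proposition \ref{p:metric}. By \eqref{Aalpha} and \eqref{Adiag}, the
form $A^{(\alpha)}$ has the same $k$ and the same $a$ as $A$. So
$A=A^{(\alpha)}$ by \eqref{inv}.
\end{proof}

The relative $g$-entropies, normalized by $g'(1)=0$, satisfy the hypotheses of
Theorem \ref{t:convex}, so it contains \cite[Theorem 8.1]{jen}. The functionals
$\tilde H_\alpha$, $\alpha\ne0$, of Remark \ref{r:twist} show that joint
convexity cannot be replaced by homogeneity and monotonicity.

\end{document}
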